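# A short proof of the multiple integral representation for functionals of Dirichlet processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peccati (2008) proved that every square-integrable functional of a Dirichlet–Ferguson process is, in a unique way, an orthogonal sum of multiple integrals with degenerate kernels. Last and Picker (2026) gave a second proof and a closed formula for the kernels. We give a shorter, self-contained proof of both results, on an arbitrary measurable space. A two-term recursion shows that the posterior mean of a multiple integral is a multiple of the $U$-statistic with the same kernel. Orthogonality and the isometry are special cases of this identity, and the kernel formula is a finite difference of it. Completeness follows from the tower property, with no computation.

## 1. Introduction and preliminaries

Fix a measurable space $(A,\mathcal A)$ and a measure $\alpha$ on it with total mass $t:=\alpha(A)\in(0,\infty)$. Atoms are allowed. Let $D$ be a *Dirichlet–Ferguson process* with parameter $\alpha$ [3]. This is a random probability measure whose masses on the cells of any measurable partition $(C_1,\dots,C_d)$ follow the Dirichlet law with parameters $\alpha(C_1),\dots,\alpha(C_d)$. We write $L^2(D)$ for the space of square-integrable random variables measurable with respect to $\sigma(D(C):C\in\mathcal A)$.

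The main theorem of Peccati [10] is a chaotic decomposition of $L^2(D)$, comparable to the Wiener–Itô decomposition of Gaussian functionals. Our purpose is to derive it directly from the rule of the Pólya urn.

Enlarging the probability space if necessary, let $X_1,X_2,\dots$ be conditionally i.i.d. with law $D$, given $D$. For a finite set $J$ of positive integers, $X_J$ is the vector $(X_j)_{j\in J}$. We put $[n]=\{1,\dots,n\}$ and $\mathbf X_n=X_{[n]}$. Conditioning on the empty vector $\mathbf X_0$ means taking the expectation. Empty sums are zero, and $(x)_n=x(x+1)\cdots(x+n-1)$, with $(x)_0=1$.

### 1.1. Preliminary example: the posterior mean of a Beta random variable

Let $C\in\mathcal A$ be such that $p:=\alpha(C)/t\in(0,1)$. The variable $D(C)$ has a Beta law, and its mean given $\mathbf X_m$ is $(\alpha(C)+\sum_{i\le m}\mathbf 1_C(X_i))/(t+m)$. In terms of the centered function $h=\mathbf 1_C-p$, this reads

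$$
\mathbb E\Big[\int_A h\,\mathrm dD\,\Big|\,\mathbf X_m\Big]=\frac1{t+m}\sum_{i=1}^m h(X_i). \tag{1}
$$

Centering has removed the term coming from $\alpha$, and only a sum over the sample remains. Our proof rests on the fact that the same cancellation occurs at every order.

### 1.2. Discussion of the main results

For $n\ge1$, let $\Xi_n$ be the space of symmetric measurable functions $h:A^n\to\mathbb R$ such that

$$
\|h\|^2:=\mathbb E[h(\mathbf X_n)^2]<\infty,\qquad \mathbb E[h(\mathbf X_n)\mid\mathbf X_{n-1}]=0. \tag{2}
$$

Its elements are called *degenerate kernels*. Functions that agree almost everywhere for the law of $\mathbf X_n$ are identified. We write $I_n(h)=\int_{A^n}h\,\mathrm dD^{\otimes n}$, and we set $\Xi_0=\mathbb R$ and $I_0(c)=c$.

Theorem 1 below states that each $F\in L^2(D)$ has a unique $L^2$-convergent expansion

$$
F=\mathbb E F+\sum_{n\ge1}I_n(h_n),\qquad h_n\in\Xi_n. \tag{3}
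$$

By Proposition 1, for $h\in\Xi_n$ and $g\in\Xi_m$,

$$
\mathbb E[I_n(h)I_m(g)]=
\begin{cases}
c_n\,\mathbb E[h(\mathbf X_n)g(\mathbf X_n)],& m=n,\\
0,& m\ne n,
\end{cases}
\qquad c_n:=\frac{n!}{(t+n)_n}. \tag{4}
$$

Theorem 2 gives the kernels: for $n\geq 1$, almost surely,

$$
h_n(\mathbf X_n)=\sum_{k=1}^n\theta^{(n,k)}\sum_{K\subset[n],\,|K|=k}\mathbb E[F-\mathbb EF\mid X_K], \tag{5}
$$

where

$$
\theta^{(n,k)}=(-1)^{n-k}\,\frac{t+2n-1}{n!}\,(t+k)_{n-1}. \tag{6}
$$

For Polish $A$, statements (3), (4) and (5) are Theorem 1, formula (8) and Theorem 2 of [10]. There the coefficients are defined as limits of recursively computed constants. The closed form (6) for the kernels, and the extension to general measurable spaces, are due to Last and Picker [8].

### 1.3. Comparison with earlier proofs

The proof in [10] relies on the Hoeffding–ANOVA theory of finite urn sequences built in [9]. It takes from there the covariance formulae and the decomposition of a symmetric statistic into degenerate $U$-statistics. It then uses the density of polynomial functionals and, to find the kernels, a limit in the sample size.

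The proof in [8], Section 3, is the most direct earlier one known to us. It takes the orthogonality relations from a combinatorial appendix. It starts from the closed formula for the kernels, and checks by calculation that they are degenerate and that they give the orthogonal projections. For completeness, it reduces to polynomial functionals, computes their kernels, and proves an injectivity lemma from a combinatorial expansion of the moment measures associated with $\alpha+\delta_{x_1}+\dots+\delta_{x_k}$.

The present argument differs in three respects.

1. Degeneracy is used *before* the urn rule is iterated. The integrals against $\alpha$ and the terms with repeated arguments then cancel at each step, and a two-term recursion is left (Lemma 1).
2. Completeness comes from one observation: the first non-zero term of the martingale $\mathbb E[F\mid\mathbf X_n]$ is itself a degenerate kernel. No polynomial has to be decomposed, and neither a kernel formula nor an injectivity lemma is needed for this step.
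3. The kernel formula is derived once the expansion is known to exist. There is thus no need to check that it defines a degenerate kernel or a projection.

### 1.4. Further remarks and organization of the paper

Our contribution is the proof, and we claim no priority for the identities it passes through. The case $m<n$ of Lemma 1 is formula (34) of [10], and related conditional expectations of kernels are computed in [8, 9]. For finite $A$, the lemma corresponds to the known fact that posterior means of Jacobi polynomials are Hahn polynomials; see [7] and, for two colors, [2]. Again for finite $A$, the triangular system solved in Theorem 2 appears, together with its inverse, in the work of Griffiths [5] and Griffiths and Spanò [6], Section 2, on polynomial kernels. Inversions of this type are classical [4], as is their proof by finite differences.

Section 2 collects the standard facts we need. Section 3 proves the key lemma, and Section 4 completes the proof of (3)–(6). The last two sections are complements. Section 5 checks that (6) agrees with the coefficients as defined in [10], and Section 6 gives two applications.

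## 2. The Blackwell–MacQueen urn

We use four standard facts, going back to [1, 3], and recall why they hold.

**(a) Exchangeability.** Permuting the $X_i$ does not change the joint law of $D$ and $(X_i)_{i\ge1}$. Hence, for $F\in L^2(D)$ and $n\ge0$, there is a symmetric measurable function $f_n$ such that $\mathbb E[F\mid X_K]=f_n(X_K)$ whenever $|K|=n$.

**(b) Multiple integrals are conditional expectations.** Let $h(\mathbf X_n)$ be square-integrable. Given $(D,\mathbf X_m)$, the vector $(X_{m+1},\dots,X_{m+n})$ has law $D^{\otimes n}$. So $I_n(h)$ is a well-defined element of $L^2(D)$, and

$$
I_n(h)=\mathbb E[h(X_{m+1},\dots,X_{m+n})\mid D,\mathbf X_m],\qquad m\ge0. \tag{7}
$$

The case $m=0$ gives, for $F\in L^2(D)$,

$$
\mathbb E[F\,I_n(h)]=\mathbb E[F\,h(\mathbf X_n)]=\mathbb E\big[\mathbb E[F\mid\mathbf X_n]\,h(\mathbf X_n)\big]. \tag{8}
$$

**(c) The sample determines $D$.** For $C\in\mathcal A$, conditional independence gives $\mathbb E[(m^{-1}\sum_{i\le m}\mathbf 1_C(X_i)-D(C))^2]\le1/m$. Thus each $D(C)$, and therefore each $F\in L^2(D)$, is measurable with respect to $\sigma(X_1,X_2,\dots)$ up to null sets. By martingale convergence, $\mathbb E[F\mid\mathbf X_m]\to F$ in $L^2$.

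**(d) The urn rule.** If $L$ is finite and $j\notin L$, the conditional law of $X_j$ given $X_L$ is

$$
\frac{\alpha+\sum_{i\in L}\delta_{X_i}}{t+|L|}.
$$

To see this, take a measurable partition $(C_1,\dots,C_d)$. By the formula for Dirichlet moments, the probability that $X_1,\dots,X_m$ fall in prescribed cells, $m_l$ of them in $C_l$, is $\prod_l(\alpha(C_l))_{m_l}/(t)_m$. Requiring also $X_{m+1}\in C_l$ multiplies this by $(\alpha(C_l)+m_l)/(t+m)$. Every measurable rectangle is a finite disjoint union of products of cells of some partition, and rectangles determine the law of $\mathbf X_{m+1}$. This proves the rule for $L=[m]$ and $j=m+1$, and exchangeability gives the general case.

## 3. Urn sequences and degenerate kernels

The following extension of (1) is the only place where the urn rule is used.

**Lemma 1.** *For all $m,n\ge0$ and $h\in\Xi_n$,*

$$
\mathbb E[I_n(h)\mid\mathbf X_m]=\frac{n!}{(t+m)_n}\sum_{J\subset[m],\,|J|=n}h(X_J). \tag{9}
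$$

*In particular, the left side is zero when $m<n$.*

**Proof.** The case $n=0$ is trivial, so let $n\ge1$. Take finite sets $K\subset L$ with $|K|=n-1$, and take $j\notin L$. By the urn rule,

$$
(t+|L|)\,\mathbb E[h(X_K,X_j)\mid X_L]=\int_Ah(X_K,a)\,\alpha(\mathrm da)+\sum_{i\in L}h(X_K,X_i).
$$

The same formula for $|h|$ shows that every term is integrable. When $L=K$, the left side vanishes, by (2) and exchangeability. Subtracting this special case from the general one leaves

$$
(t+|L|)\,\mathbb E[h(X_K,X_j)\mid X_L]=\sum_{i\in L\setminus K}h(X_K,X_i). \tag{10}
$$

For $0\le r\le n$, put

$$
S_r=\sum_{J\subset[m],\,|J|=n-r}\mathbb E[h(X_J,X_{m+1},\dots,X_{m+r})\mid\mathbf X_m].
$$

Then $S_0$ is the sum in (9), and $S_n=\mathbb E[I_n(h)\mid\mathbf X_m]$ by (7). For $r\ge1$ and each $J$ occurring in $S_r$, apply (10) with

$$
j=m+r,\qquad L=[m+r-1],\qquad K=J\cup\{m+1,\dots,m+r-1\},
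$$

so that $L\setminus K=[m]\setminus J$. Condition on $\mathbf X_m$ and sum over $J$. Each subset of $[m]$ of size $n-r+1$ arises as $J\cup\{i\}$ in exactly $n-r+1$ ways. Since $h$ is symmetric, we get

$$
S_r=\frac{n-r+1}{t+m+r-1}\,S_{r-1}.
$$

Iterating over $r=1,\dots,n$ gives (9). $\square$

## 4. Main results

### 4.1. Covariances of multiple integrals

**Proposition 1.** *Formula (4) holds for all $m,n\ge0$. The spaces $\mathcal M_n:=I_n(\Xi_n)$, $n\ge0$, are closed and mutually orthogonal in $L^2(D)$.*

**Proof.** We may assume $m\le n$. By (8),

$$
\mathbb E[I_n(h)I_m(g)]=\mathbb E\big[\mathbb E[I_n(h)\mid\mathbf X_m]\,g(\mathbf X_m)\big].
$$

By Lemma 1, the inner conditional expectation is $0$ if $m<n$ and $c_nh(\mathbf X_n)$ if $m=n$. This is (4).

Symmetrization and conditional expectation are continuous in $L^2$, so $\Xi_n$ is complete. Its image under the isometry $c_n^{-1/2}I_n$ is therefore closed. $\square$

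### 4.2. The chaotic decomposition

**Theorem 1 (Peccati [10]).** *Every $F\in L^2(D)$ has a unique expansion (3) converging in $L^2$. Moreover, with $h_0=\mathbb EF$, the map $F\mapsto(\sqrt{c_n}\,h_n)_{n\ge0}$ is a Hilbert space isomorphism from $L^2(D)$ onto $\bigoplus_{n\ge0}\Xi_n$.*

**Proof.** By Proposition 1, all the assertions follow once we show that an $F\in L^2(D)$ orthogonal to every $\mathcal M_n$ is zero.

Write $\mathbb E[F\mid\mathbf X_n]=f_n(\mathbf X_n)$ with $f_n$ symmetric, as in Section 2(a). Since $F\perp\mathcal M_0$, we have $f_0=0$. Suppose that $f_{n-1}=0$. The tower property gives

$$
\mathbb E[f_n(\mathbf X_n)\mid\mathbf X_{n-1}]=f_{n-1}(\mathbf X_{n-1})=0,
$$

so $f_n\in\Xi_n$. Hence $F\perp I_n(f_n)$, and (8) yields

$$
0=\mathbb E[F\,I_n(f_n)]=\|f_n\|^2.
$$

By induction, $\mathbb E[F\mid\mathbf X_n]=0$ for every $n$. By Section 2(c), $F=0$. $\square$

### 4.3. Explicit formulae for the kernels

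**Theorem 2 (Peccati [10]; Last and Picker [8]).** *For every $F\in L^2(D)$ and $n\ge1$, the kernel $h_n$ in (3) is given by (5) and (6).*

**Proof.** Conditional expectation is continuous in $L^2$, so we may condition (3) term by term. By Lemma 1 and exchangeability, for every finite set $K$,

$$
\mathbb E[F\mid X_K]=\sum_{J\subset K}\frac{|J|!}{(t+|K|)_{|J|}}\,h_{|J|}(X_J). \tag{11}
$$

Multiply by $(-1)^{n-|K|}(t+|K|)_{n-1}$ and sum over $K\subset[n]$. For $J\subset[n]$ with $|J|=j$, the resulting coefficient of $j!\,h_j(X_J)$ is

$$
\sum_{k=j}^n(-1)^{n-k}\binom{n-j}{k-j}\frac{(t+k)_{n-1}}{(t+k)_j}.
$$

If $j<n$, the fraction equals $(t+k+j)_{n-j-1}$, a polynomial in $k$ of degree $n-j-1$. The sum is a finite difference of order $n-j$ of this polynomial, so it vanishes. If $j=n$, the sum equals $1/(t+2n-1)$. Therefore

$$
\sum_{K\subset[n]}(-1)^{n-|K|}(t+|K|)_{n-1}\,\mathbb E[F\mid X_K]=\frac{n!}{t+2n-1}\,h_n(\mathbf X_n).
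$$

Replacing $F$ by $F-\mathbb EF$ leaves $h_n$ unchanged and removes the term $K=\emptyset$. This gives (5) with the coefficients (6). $\square$

## 5. Connection with the recursively defined coefficients

To recover Theorem 2 of [10] in its literal form, we check that its coefficients are the numbers (6). Only their definition, formulae (15)–(17) and (19) of [10], is used.

In our notation, the definition is as follows. For $1\le q\le j\le k<N$, let

$$
\Psi_N(q,k,j)=\sum_{r=0}^q\binom qr\binom{N-k}{j-r}\frac{(j-r)!}{(j-q)!}\,\frac{(t+q)_{j-q}}{(t+k)_{j-r}}.
$$

Define the numbers $\theta_N^{(i,j)}$ by the equations

$$
\sum_{i=q}^k\sum_{j=q}^i\theta_N^{(i,j)}\,\Psi_N(q,k,j)=\mathbf 1_{\{q=k\}},\qquad1\le q\le k<N. \tag{12}
$$

The coefficients of [10] are the limits of $\binom Ni\binom{N-j}{i-j}^{-1}\theta_N^{(i,j)}$ as $N\to\infty$.

**Proposition 2.** *These limits exist and equal the numbers $\theta^{(i,j)}$ of (6).*

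**Proof.** Since $\binom Ni\binom{N-j}{i-j}^{-1}\sim N^j(i-j)!/i!$, the claim is that

$$
N^j\theta_N^{(i,j)}\longrightarrow u_{ij}:=(-1)^{i-j}\,\frac{(t+2i-1)(t+j)_{i-1}}{(i-j)!}.
$$

Order the unknowns $N^j\theta_N^{(i,j)}$ by increasing $i$, and then by decreasing $j$. The system (12) is then triangular. Its coefficients $N^{-j}\Psi_N(q,k,j)$ converge to

$$
\psi(q,k,j)=\frac{(t+q)_{j-q}}{(j-q)!\,(t+k)_j}>0,
$$

since only the term $r=0$ contributes. Each unknown therefore converges, and the limits form the unique solution of the limiting system.

It remains to check that $(u_{ij})$ solves that system. Induction on $k$ gives

$$
\sum_{i=j}^ku_{ij}=(-1)^{k-j}\,\frac{(t+j)_k}{(k-j)!}.
$$

Using $(t+q)_{j-q}(t+j)_k=(t+q)_{k-q}(t+k)_j$, we conclude that

$$
\sum_{j=q}^k\psi(q,k,j)\sum_{i=j}^ku_{ij}=(t+q)_{k-q}\sum_{j=q}^k\frac{(-1)^{k-j}}{(k-j)!\,(j-q)!}=\mathbf 1_{\{q=k\}}.\qquad\square
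$$

**Remark.** In particular, $\theta^{(2,1)}=-(t+1)(t+3)/2$ and $\theta^{(2,2)}=(t+2)(t+3)/2$. The second-order values printed in formula (20) of [10] differ from these and should be replaced by them.

## 6. Further applications

(a) *Polynomial functionals.* Let $\mathcal P_N$ be the closed span of the products $D(C_1)\cdots D(C_N)$ with $C_i\in\mathcal A$. It contains the products of lower degree, because $D(A)=1$. Applying (8) to indicators of rectangles shows that $F\in L^2(D)$ is orthogonal to $\mathcal P_N$ if and only if $\mathbb E[F\mid\mathbf X_N]=0$. By (5) and (11), this holds if and only if $h_0=\dots=h_N=0$. Hence

$$
\mathcal P_N=\mathcal M_0\oplus\dots\oplus\mathcal M_N,
$$

which is Proposition 5 of [10].

(b) *Approximation by $U$-statistics.* For $h\in\Xi_n$ and $N\ge n$, let $U_N(h)$ be the average of $h(X_J)$ over the subsets $J\subset[N]$ of size $n$. Lemma 1 says that

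$$
\mathbb E[I_n(h)\mid\mathbf X_N]=\lambda_{N,n}\,U_N(h),\qquad\lambda_{N,n}:=\frac{N(N-1)\cdots(N-n+1)}{(t+N)_n}.
$$

Since $\lambda_{N,n}\to1$ as $N\to\infty$, Section 2(c) gives $U_N(h)\to I_n(h)$ in $L^2$. This recovers Corollary 2 of [10].

The best $L^2$ approximation of $F\in L^2(D)$ by a function of $\mathbf X_N$ is its conditional expectation. By (11), this is the symmetric statistic

$$
\mathbb E[F\mid\mathbf X_N]=\mathbb EF+\sum_{n=1}^N\lambda_{N,n}\,U_N(h_n).
$$

By (8) and (4), $\mathbb E[F\,U_N(h_n)]=c_n\|h_n\|^2$. As $\lambda_{N,n}=0$ for $n>N$, the mean square error is

$$
\mathbb E[F^2]-\mathbb E\big[F\,\mathbb E[F\mid\mathbf X_N]\big]=\sum_{n\ge1}(1-\lambda_{N,n})\,c_n\|h_n\|^2.
$$

Proposition 12 of [10] states the optimizer without the factors $\lambda_{N,n}$. They are needed already at first order, as (1) shows.
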